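\documentclass[a4paper]{amsproc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PG}{\mathsf{PG}}
\newcommand{\GF}{\mathsf{GF}}
\newcommand{\DW}{\mathsf{DW}}
\newcommand{\DHerm}{\mathsf{DH}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\dist}{\partial}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\tr}{\mathrm{tr}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Every symplectic dual polar space with a hemisystem has small rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the symplectic dual polar space $\DW(2d-1,q)$ can have a hemisystem only if
$d=O((\log q)^4)$. Our method also shows that a nontrivial set of type $(m,n)$ with respect
to lines can exist in $\PG(r,q)$ only if $r=O((\log q)^4)$.
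\end{abstract}

\section{Introduction}\label{section:intro}

Hemisystems first appeared in Segre's memoir \cite{Segre} of 1965, and for four decades his
example in $\mathsf{H}(3,3^2)$ was the only one known on a Hermitian surface. Cossidente and
Penttila \cite{CP} then found one in $\mathsf{H}(3,q^2)$ for each odd $q$, and Bamberg,
Giudici and Royle \cite{BGR} constructed them in all flock generalised quadrangles of odd
order. So hemisystems are plentiful in rank two, and it is natural to ask whether they
survive in higher rank.

A \textit{hemisystem} of a dual polar space is a set of its points containing exactly half
of the points of each line. Vanhove \cite{Vanhove} showed that a hemisystem of the Hermitian
dual polar space $\DHerm(2d-1,q^2)$ would induce a distance-regular graph in the family left
open by Weng's classification \cite{Weng} (see \cite{ADDM} for a recent discussion). Such a
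hemisystem restricts to a hemisystem of the symplectic dual polar space $\DW(2d-1,q)$, so
the symplectic nonexistence problem is the stronger of the two. Bamberg, Lansdown and Lee
\cite{BLL} proved that for $d\ge3$ every nontrivial $m$-ovoid of $\DW(2d-1,q)$ is a
hemisystem. They conjectured that $\DW(5,q)$ has none, which would force $d\le2$, and they
verified this by computer for $q=3$ and $q=5$. Our main result is the following.

\begin{theorem}\label{thm:DW}
There is an absolute constant $C$ such that, if $q$ is odd and $\DW(2d-1,q)$ has a
hemisystem, then $d\le C(\log q)^4$.
\end{theorem}

By \cite{BLL}, the same bound holds if $\DW(2d-1,q)$ has any nontrivial $m$-ovoid.

The method applies also to an older problem. A set of points of $\PG(r,q)$ has
\textit{type $(m,n)$}, where $m<n$, if every line meets it in $m$ or $n$ points and both
numbers occur. Points, hyperplanes and their complements are the \textit{trivial} examples.
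Tallini Scafati \cite{TS1,TS2} proved in the 1970s that if $r\ge3$ and the set is
nontrivial, then $q$ is an odd square and, after replacing the set by its complement if
necessary,
\begin{equation}\label{eq:TS}
m=\tfrac12(q+1),\qquad n=\tfrac12(q+1)+\sqrt q.
\end{equation}
Whether such sets exist has remained open. As we explain in the Appendix, they are the local
structure of a Hermitian hemisystem.

\begin{theorem}\label{thm:TS}
There is an absolute constant $C$ such that, if $r\ge3$ and $\PG(r,q)$ contains a nontrivial
set of type $(m,n)$, then $r\le C(\log q)^4$.
\end{theorem}

For fixed $q$, Ramsey theory gives some bound in both problems. For the second one uses the
theorem of Graham, Leeb and Rothschild \cite{GLR}, as Ihringer \cite{Ihringer} did for
Boolean degree one functions, and for the first one uses the polynomial Hales--Jewett theorem
\cite{BL}. The bounds so obtained are enormous, and we know of no published bound for either
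problem that is even polynomial in $q$. We stress that our theorems fall short of the
conjecture of \cite{BLL} and of a full solution to Tallini Scafati's problem: they say
nothing about $d=3$ or $r=3$.

The two proofs have the same shape. We encode the object as a unit vector $v$ in a space of
functions on a vector space over $\GF(q)$. The regularity of the object makes $v$
\textit{flat}, meaning that it is evenly spread over the eigenspaces of certain abelian groups
of operators. The fact that a characteristic function takes only two values forces a large
fourfold correlation in $v$, and hence a large \textit{energy}. We then show that these two
properties are incompatible in large dimension.

The energy is a normalised form of the $U^3$ norm, and the passage from large energy to a
subgroup in Lemma \ref{lemma:subgroup} follows the strategy of Gowers \cite{Gowers}, Green
and Tao \cite{GT} and Samorodnitsky \cite{Sam}. Its formulation with Weyl operators comes
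from work on testing stabiliser states \cite{GNW,AD,BDH}. The vectors $\varphi_L$ of Section
\ref{section:DW} come from the Weil representation \cite{Gerardin}, although we prove all
that we need about them. Our contribution is to derive flatness and large energy from the
geometry, and to set one against the other.

\section{Dual polar spaces and Weyl operators}\label{section:background}

Throughout, $F=\GF(q)$ where $q=p^e$ is odd, and $\psi$ is a fixed nontrivial additive
character of $F$. Logarithms are natural.

\subsection{The symplectic dual polar space}

Let $V=F^d\times F^d$, with the alternating form
\begin{equation}\label{eq:form}
[(h,\xi),(h',\xi')]=\xi'\cdot h-\xi\cdot h'.
\end{equation}
The points of $\DW(2d-1,q)$ are the \textit{generators} of $V$, that is, its totally isotropic
$d$-subspaces. A line consists of the $q+1$ generators on a totally isotropic
$(d-1)$-subspace. We refer to \cite[\S9.4]{BCN} for the following facts. There are
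$\Omega_d=\prod_{i=1}^d(1+q^i)$ generators. The collinearity graph is distance-regular, with
distance $\dist(L,L')=d-\dim(L\cap L')$ and valencies $k_i=q^{i(i+1)/2}\binom{d}{i}_q$. Each
line has a unique point nearest to a given generator.

We identify a hemisystem with the function $f$ that is $1$ on its members and $-1$ on all other
generators. Thus $f$ sums to zero on every line. The count in the next lemma is that of
\cite[Lemma 5]{Vanhove}.

\begin{lemma}\label{lemma:spherical}
Let $f$ be a hemisystem and let $\Lambda_d=\prod_{i=0}^{d-1}(1+q^{i-1})$. Then for every
generator $L$,
$$\sum_{L'}(-q)^{-\dist(L,L')}f(L')=\Lambda_d\,f(L).$$
\end{lemma}

\begin{proof}
Let $s_i$ be the sum of $f$ over the generators at distance $i$ from $L$, and let $b_i,c_i$ be
the intersection numbers. Summing $f$ over all lines whose nearest point to $L$ is at distance
$i$ gives $(b_i/q)s_i+c_{i+1}s_{i+1}=0$. Hence $s_i=k_i(-q)^{-i}f(L)$, and
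$\sum_ik_iq^{-2i}=\Lambda_d$ by the $q$-binomial theorem.
\end{proof}

We put
$$\Delta_d=\frac{\Omega_d}{\Lambda_d}=\frac{(1+q^{d-1})(1+q^d)}{2(1+q^{-1})}\qquad(d\ge0).$$
Then $q^{2d-1}/3\le\Delta_d\le q^{2d}$, and so
\begin{equation}\label{eq:Delta}
\Delta_{d-k}/\Delta_d\le q^{2-2k}\qquad(0\le k\le d).
\end{equation}

\subsection{Weyl operators}

Let $X$ be a space of column vectors over $F$, and give $\mathbb{C}^X$ the inner product
$\langle u,v\rangle=\sum_zu(z)\overline{v(z)}$. Let $E=X\times X$, with the form
\eqref{eq:form}. For $x=(h,\xi)\in E$, the \textit{Weyl operator} $W_x$ is the unitary operator
$$(W_xu)(z)=\psi(\xi\cdot z+\tfrac12\,\xi\cdot h)\,u(z+h).$$
One checks directly that $W_xW_y=\psi(\tfrac12[x,y])W_{x+y}$, and that $\tr\,W_x=0$ for
$x\ne0$. For a unit vector $v$, we define
$$\omega_v(x)=|\langle W_xv,v\rangle|^2,\qquad\En(v)=\frac1{|X|}\sum_{x\in E}\omega_v(x)^2,$$
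and we call $\En(v)$ the \textit{energy} of $v$.

\begin{lemma}\label{lemma:selfdual}
Let $v$ be a unit vector and let $\omega=\omega_v$.
\begin{enumerate}
\item[(i)] For all $y\in E$ we have $\sum_x\omega(x)\psi([x,y])=|X|\,\omega(y)$. In
particular, $\sum_x\omega(x)=|X|$ and $\En(v)\le1$.
\item[(ii)] Let $H$ be an additive subgroup of $E$. The mean of $\omega$ on $H$ is at least its
mean on any coset of $H$, and at most its mean on any subgroup of $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operators $|X|^{-1/2}W_x$ are an orthonormal basis for the space of all operators, with the
trace inner product. Parseval's identity for two operators of rank one gives
$$\sum_x\langle W_xu,u\rangle\overline{\langle W_xv,v\rangle}=|X|\,|\langle u,v\rangle|^2.$$
Taking $u=W_yv$ gives (i), since $W_xW_y=\psi([x,y])W_yW_x$ and $\omega\le1$. Now let
$H^\circ$ be the set of $y$ such that $\psi([y,x])=1$ for all $x\in H$. By (i), the mean of
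$\omega$ on $x_0+H$ is $|X|^{-1}\sum_{y\in H^\circ}\omega(y)\psi([y,x_0])$. Since
$\omega\ge0$, and $H^\circ$ grows as $H$ shrinks, (ii) follows.
\end{proof}

If $Y$ is a totally isotropic subspace of $E$, then $x\mapsto W_x$ is a representation of $Y$.
So $\mathbb{C}^X$ is the orthogonal sum of eigenspaces indexed by the characters of $Y$. By
the trace formula above, each has dimension $|X|/|Y|$.

\begin{definition}
The \textbf{weights} of a unit vector $v$ on $Y$ are the squared norms of its projections to
these eigenspaces. We say that $v$ is \textbf{$K$-flat} on $Y$ if each weight is at most
$K/|Y|$.
\end{definition}

\begin{lemma}\label{lemma:flat}
If $v$ is $K$-flat on $Y$, then it is $K$-flat on every subspace of $Y$, and
$\sum_{x\in Y}\omega_v(x)\le K$.
\end{lemma}

\begin{proof}
A weight on a subspace $Y_0$ is a sum of $|Y|/|Y_0|$ weights on $Y$. If $w_\chi$ is the weight
of the character $\chi$, then $\langle W_xv,v\rangle=\sum_\chi w_\chi\chi(x)$ for $x\in Y$.
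Hence $\sum_{x\in Y}\omega_v(x)=|Y|\sum_\chi w_\chi^2\le K\sum_\chi w_\chi=K$.
\end{proof}

\subsection{Two theorems from additive combinatorics}

The first is the Balog--Szemer\'edi--Gowers theorem \cite{Gowers} (see also
\cite[\S2.5]{TV}).

\begin{theorem}\label{thm:BSG}
There is an absolute constant $c_0$ with the following property. Let $K\ge2$, and let $A$ be a
finite subset of an abelian group in which $x+y=x'+y'$ has at least $|A|^3/K$ solutions. Then
$A$ has a subset $A'$ with $|A'|\ge K^{-c_0}|A|$ and $|A'+A'|\le K^{c_0}|A'|$.
\end{theorem}

The second is Freiman's theorem with the bounds of Sanders and Konyagin \cite{Sanders}. It
states that if $A$ is a finite subset of an abelian group and $|A+A|\le K|A|$, then $A$ is
covered by at most $\exp(D)$ translates of a convex coset progression of dimension at most $D$
and size at most $\exp(D)|A|$, where $D=O((\log2K)^{3+o(1)})$. Such a progression contains a
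subgroup $H_0$, and it lies in a group generated by $H_0$ and at most $D$ further elements. In
a vector space over $\GF(p)$, that group has order at most $p^D|H_0|$. So we have the following.

\begin{theorem}\label{thm:Freiman}
Let $A$ be a nonempty finite subset of a vector space over $\GF(p)$, $p$ odd, with
$|A+A|\le K|A|$. Then $A$ is covered by at most $p^D$ cosets of a subgroup of order at most
$p^D|A|$, where $D=O((\log2K)^4)$. The implied constant is absolute; in particular, it does not
depend on $p$.
\end{theorem}

\section{Flat vectors of large energy}\label{section:energy}

We begin with our means of showing that the energy is large.

\begin{lemma}\label{lemma:four}
Let $\lambda_1,\dots,\lambda_4:X^2\to X$ be linear maps such that $(\lambda_i,\lambda_j)$ is a
bijection of $X^2$ whenever $i\ne j$. Then for any unit vectors $v_1,\dots,v_4$,
$$\Big|\sum_{Z\in X^2}\prod_{i=1}^4v_i(\lambda_iZ)\Big|\le\En(v_1)^{1/8}.$$
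\end{lemma}

\begin{proof}
Use $s=\lambda_3Z$ and $t=\lambda_4Z$ as coordinates. For $i=1,2$ we have
$\lambda_iZ=A_is+B_it$, where $A_i$ and $B_i$ are invertible. The sum is bounded by the
operator norm of the matrix $G(s,t)=v_1(A_1s+B_1t)\,v_2(A_2s+B_2t)$. So its fourth power is
bounded by
$$\tr(GG^*GG^*)=\sum_{h,k\in X}T_1(A_1h,B_1k)\,T_2(A_2h,B_2k),$$
where
$$T_i(h,k)=\sum_zv_i(z)\,\overline{v_i(z+h)}\,\overline{v_i(z+k)}\,v_i(z+h+k).$$
For fixed $h$, the function $T_i(h,\cdot)$ is the autocorrelation of
$z\mapsto v_i(z+h)\overline{v_i(z)}$, whose Fourier transform at $\xi$ has squared modulus
$\omega_{v_i}(h,\xi)$. By Parseval's identity, $\sum_{h,k}|T_i(h,k)|^2=\En(v_i)$. The
Cauchy--Schwarz inequality now bounds the trace by
$\En(v_1)^{1/2}\En(v_2)^{1/2}\le\En(v_1)^{1/2}$.
\end{proof}

\begin{lemma}\label{lemma:subgroup}
For every $c\ge1$ there is a constant $c'$ with the following property. If $v$ is a unit vector
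with $\En(v)\ge q^{-c}$, and $D=c'(\log q)^4$, then $E$ has an additive subgroup $H$ of order at
least $p^{-D}|X|$ on which the mean of $\omega_v$ is at least $p^{-D}$.
\end{lemma}

\begin{proof}
Write $\omega=\omega_v$ and $\delta=q^{-c}$. Implied constants will depend only on $c$. Since
$\sum\omega=|X|$ and $\sum\omega^2\ge\delta|X|$, we have $\sum\omega^3\ge\delta^2|X|$. So by
Lemma \ref{lemma:selfdual}(i),
$$\sum_{x,y}\omega(x)\,\omega(y)\,\omega(x+y)=|X|\sum_x\omega(x)^3\ge\delta^2|X|^2.$$
Let $A=\{x\mid\omega(x)\ge\delta^2/6\}$, so that $|A|\le6|X|/\delta^2$. The terms with
$x\notin A$ contribute at most $\delta^2|X|^2/6$ to the left side, and so do those with
$y\notin A$ and those with $x+y\notin A$. As $\omega\le1$, there are at least
$\delta^2|X|^2/2$ pairs $(x,y)\in A^2$ with $x+y\in A$. Hence $|A|\ge\delta|X|/2$. By the
Cauchy--Schwarz inequality, the number of solutions of $x+y=x'+y'$ in $A$ is at least
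$$\frac{\delta^4|X|^4}{4|A|}\ge(\delta/3)^{12}|A|^3.$$

Theorem \ref{thm:BSG} gives $A'\subseteq A$ with $|A'|\ge q^{-O(1)}|X|$ and
$|A'+A'|\le q^{O(1)}|A'|$. By Theorem \ref{thm:Freiman}, there is a subgroup $H$ of order at
most $p^{D_0}|A'|$, one of whose cosets contains at least $p^{-D_0}|A'|$ elements of $A'$,
where $D_0=O((\log q)^4)$. So $|H|\ge p^{-D_0}q^{-O(1)}|X|$. The mean of $\omega$ on that coset
is at least $p^{-2D_0}\delta^2/6$, and by Lemma \ref{lemma:selfdual}(ii) so is its mean on $H$.
The result follows, since $q=p^e$ and $e\le\log q$.
\end{proof}

Given an $F$-bilinear map $b:E\times E\to F^4$, we call a subspace \textit{$b$-null} if $b$
vanishes identically on it. A bilinear form is regarded as such a map by adding three zero
coordinates.

\begin{theorem}\label{thm:criterion}
For every $c\ge1$ there is a constant $C$ with the following property. Let
$b:E\times E\to F^4$ be a bilinear map whose null subspaces are all totally isotropic. If some
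unit vector $v\in\mathbb{C}^X$ is $q^c$-flat on every $b$-null subspace and has
$\En(v)\ge q^{-c}$, then $\dim X\le C(\log q)^4$.
\end{theorem}

\begin{proof}
Take $H$ and $D$ from Lemma \ref{lemma:subgroup}. Let $t$ be the dimension of $H$ over
$\GF(p)$, so that $t\ge e\dim X-D$, and let $j=\lfloor t/(9e)\rfloor$.

We claim that $H$ contains $\GF(p)$-independent elements $x_1,\dots,x_j$ such that
$b(x_k,x_l)=0$ for all $k,l$. Suppose that $x_1,\dots,x_i$ have been chosen, where $i<j$. The
equations $b(x,x_l)=b(x_l,x)=0$ for $l\le i$ amount to at most $8ei$ linear equations over
$\GF(p)$. So their solutions in $H$ include a $\GF(p)$-subspace that meets the span of
$x_1,\dots,x_i$ trivially and has dimension at least $t-8ei-i>8e$. On this subspace,
$b(x,x)=0$ is a system of $4e$ homogeneous quadratic equations over $\GF(p)$. By the
Chevalley--Warning theorem it has a nonzero solution, which we take as $x_{i+1}$. This proves
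the claim.

Let $H_0$ be the span of $x_1,\dots,x_j$ over $\GF(p)$, and let $Y$ be their span over $F$.
Then $H_0\le H$ and $Y$ is $b$-null. By Lemmas \ref{lemma:selfdual}(ii) and \ref{lemma:flat},
$$p^{j-D}\le\sum_{x\in H_0}\omega_v(x)\le\sum_{x\in Y}\omega_v(x)\le q^c.$$
Hence $j\le D+ce$, and so $e\dim X-D\le t<9e(D+ce+1)$. Therefore $\dim X<10D+9ce+9$, which is
$O((\log q)^4)$.
\end{proof}

\begin{remark}
The exponent $4$ enters only through Theorem \ref{thm:Freiman}. If that theorem holds with an
exponent $\kappa\ge1$, then so do Theorems \ref{thm:DW} and \ref{thm:TS}. In particular, the
bound in \cite{Sanders} allows any $\kappa>3$, and the polynomial Freiman--Ruzsa conjecture for
general abelian groups would allow $\kappa=1$.
\end{remark}

\section{Hemisystems of $\DW(2d-1,q)$}\label{section:DW}

\subsection{A model for the generators}

Each generator $L$ of $V$ is determined by a subspace $U\le F^d$ and a symmetric bilinear form
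$S$ on $U$, via
$$L=\{(h,\xi)\mid h\in U,\ \xi\cdot z=S(h,z)\text{ for all }z\in U\}.$$
Let $N$ be a $2$-dimensional anisotropic orthogonal space over $F$, and let $X=\Hom(N,F^d)$. An
orthogonal basis $n_1,n_2$ of $N$, with norms $\nu_1,\nu_2$, identifies $X$ with
$F^d\times F^d$ by $z\mapsto(z_1,z_2)=(zn_1,zn_2)$. We define $\varphi_L\in\mathbb{C}^X$ by
$$\varphi_L(z)=(-q)^{-\dim U}\,
\psi\Big(\frac{S(z_1,z_1)}{2\nu_1}+\frac{S(z_2,z_2)}{2\nu_2}\Big)
\quad\text{if }z_1,z_2\in U,$$
and $\varphi_L(z)=0$ otherwise. This does not depend on the orthogonal basis, so $\varphi_L$ is
invariant under the isometries of $N$.

\begin{lemma}\label{lemma:gram}
For all generators $L$ and $L'$, we have
$\langle\varphi_L,\varphi_{L'}\rangle=(-q)^{-\dist(L,L')}$.
\end{lemma}

\begin{proof}
Let $L'$ correspond to $(U',S')$. Let $u,u',u''$ be the dimensions of $U$, $U'$ and $U\cap U'$,
and let $k$ be the rank of $S-S'$ on $U\cap U'$. A nontrivial additive character summed over the
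values of an anisotropic binary form gives $1-(q+1)=-q$. So on diagonalising $S-S'$ we obtain
$$\langle\varphi_L,\varphi_{L'}\rangle=(-q)^{-u-u'}(-q)^kq^{2(u''-k)}=(-q)^{-(u+u'-2u''+k)}.$$
On the other hand, if $(h,\xi)\in L\cap L'$, then $h$ lies in the radical of $S-S'$ on
$U\cap U'$, and each such $h$ prescribes $\xi$ exactly on $U+U'$. Hence
$\dim(L\cap L')=(u''-k)+d-(u+u'-u'')$, as required.
\end{proof}

For a totally isotropic subspace $P$ of $V$, let
$$P^\sharp=\{((h_1,h_2),(-\xi_1/\nu_1,-\xi_2/\nu_2))\mid(h_1,\xi_1),(h_2,\xi_2)\in P\}.$$
This is a totally isotropic subspace of $E$ of order $|P|^2$. It is immediate from the
definitions that $W_x\varphi_L=\varphi_L$ for all $x\in L^\sharp$. Since $|L^\sharp|=|X|$, the
vector $\varphi_L$ spans the fixed space of $L^\sharp$.

\subsection{The vector of a hemisystem is flat}

For the rest of this section, $f$ is a hemisystem of $\DW(2d-1,q)$ and
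$$v=(\Omega_d\Lambda_d)^{-1/2}\sum_Lf(L)\varphi_L.$$
By Lemmas \ref{lemma:spherical} and \ref{lemma:gram}, $v$ is a unit vector and
\begin{equation}\label{eq:unbiased}
\langle v,\varphi_L\rangle=\Delta_d^{-1/2}f(L)\quad\text{for every generator }L.
\end{equation}

\begin{lemma}\label{lemma:DWflat}
For any orthogonal basis of $N$ and any totally isotropic subspace $P$ of $V$, the vector $v$ is
$q^6$-flat on $P^\sharp$. In particular, $|v(z)|^2\le q^{6-2d}$ for all $z\in X$.
\end{lemma}

\begin{proof}
Let $k=\dim P$, and let $\Pi$ be the orthogonal projection to the fixed space of $P^\sharp$. For
any generator $L$, the vector $\Pi\varphi_L$ is fixed by $P^\sharp$ and by
$(L\cap P^\perp)^\sharp$. So it is a multiple of $\varphi_{L'}$, where $L'=P+(L\cap P^\perp)$.
Thus $\Pi v$ lies in the span of the $\varphi_L$ with $L\supseteq P$, and its inner products
with these vectors are given by \eqref{eq:unbiased}.

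The generators on $P$ form a symplectic dual polar space of rank $d-k$ with the same distances,
and $f$ restricts to a hemisystem of it. So by Lemmas \ref{lemma:spherical} and
\ref{lemma:gram}, the vector
$$\Delta_d^{-1/2}\Lambda_{d-k}^{-1}\sum_{L\supseteq P}f(L)\varphi_L$$
has the same inner products, and therefore equals $\Pi v$. By \eqref{eq:Delta},
$$\|\Pi v\|^2=\Delta_{d-k}/\Delta_d\le q^{2-2k}.$$

Any character of $P^\sharp\cong P\times P$ is trivial on $P_0^\sharp$ for some subspace
$P_0\le P$ of codimension at most $2$, and its eigenspace lies in the fixed space of
$P_0^\sharp$. Applying the last inequality to $P_0$, we see that its weight is at most
$q^{6-2k}=q^6/|P^\sharp|$. Finally, for $P=\{0\}\times F^d$ the weights are the numbers
$|v(z)|^2$.
\end{proof}

Given an orthogonal basis of $N$, we also consider the matrix
\begin{equation}\label{eq:rho}
\rho(s,t)=\sum_{y\in F^d}v(y,s)\overline{v(y,t)}\qquad(s,t\in F^d),
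\end{equation}
which is positive semidefinite and has trace $1$.

\begin{lemma}\label{lemma:eigenflat}
A unit eigenvector $u$ of $\rho$ with eigenvalue $\alpha>0$ is $(q^6/\alpha)$-flat on every
totally isotropic subspace $Y$ of $F^d\times F^d$.
\end{lemma}

\begin{proof}
Let the Weyl operators of $Y$ act on the second variable of $v$. They are then the Weyl operators
of a subspace of $P^\sharp$, where $P=\{(h,-\nu_2\xi)\mid(h,\xi)\in Y\}$ is totally isotropic.
If $\Pi$ is the projection to an eigenspace of $Y$, then by Lemmas \ref{lemma:flat} and
\ref{lemma:DWflat},
$$\alpha\|\Pi u\|^2\le\tr(\Pi\rho)=\sum_y\|\Pi v(y,\cdot)\|^2\le q^6/|Y|.\qedhere$$
\end{proof}

\subsection{A negative correlation}

Let $\mathcal{N}=N_1\perp N_2$ be the orthogonal sum of two copies of $N$, and let $\mathcal{A}$
be the set of anisotropic $2$-subspaces of $\mathcal{N}$. Then $|\mathcal{A}|\le q^5$. By Witt's
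theorem, $\mathcal{A}$ is an orbit of the isometry group of $\mathcal{N}$, and it is closed under
taking perpendicular spaces. Let $Z\in\Hom(\mathcal{N},F^d)$ and $N'\in\mathcal{A}$. As $v$ is
invariant under the isometries of $N$, the value $v(Z|_{N'})$ does not depend on how we identify
$N'$ isometrically with $N$. We may therefore define unit vectors $\Phi_{N'}$ and numbers $I(N')$
by
$$\Phi_{N'}(Z)=v(Z|_{N'})\,v(Z|_{N'^\perp}),\qquad I(N')=\langle\Phi_{N'},\Phi_{N_1}\rangle.$$

\begin{lemma}\label{lemma:negative}
If $d\ge21$, then $\mathrm{Re}\,I(N_3)\le-q^{-5}$ for some $N_3\in\mathcal{A}$.
\end{lemma}

\begin{proof}
For $Z\in\Hom(\mathcal{N},F^d)$, let
$$M(Z)=\sum_{i=1}^4\nu_i^{-1}(Zn_i)(Zn_i)^T,$$
where $n_1,\dots,n_4$ is any orthogonal basis of $\mathcal{N}$, with norms $\nu_i$. We apply
\eqref{eq:unbiased} to the generators with $U=F^d$ and square both sides. Since $f^2=1$, the sum
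$$\sum_Z\Phi_{N_1}(Z)\,\psi\big(-\tfrac12\tr(S\,M(Z))\big)$$
has the same value for every symmetric $d\times d$ matrix $S$. By Fourier inversion, $\Phi_{N_1}$
sums to zero over every fibre of $M$ except the fibre above $0$.

If $Z$ is injective, then $M(Z)$ has rank $4$ and its column space is the image of $Z$. So the
fibre containing $Z$ consists of the maps $Z\gamma$, where $\gamma$ is an isometry of
$\mathcal{N}$. Therefore
$$\sum_{N'\in\mathcal{A}}\Phi_{N'}(Z)=0\quad\text{for every injective }Z.$$
At most $q^{3d+4}$ maps $Z$ are not injective, and $|\Phi_{N'}(Z)|\le q^{6-2d}$ by Lemma
\ref{lemma:DWflat}. Hence
$$\Big|\sum_{N'\in\mathcal{A}}I(N')\Big|\le q^5\cdot q^{3d+4}\cdot q^{12-4d}=q^{21-d}\le1.$$
As $I(N_1)=I(N_2)=1$, the real parts of the remaining terms add up to at most $-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:DW}]
We may assume that $d\ge21$. Take $N_3$ from Lemma \ref{lemma:negative}, and let
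$N_4=N_3^\perp$ and $I=I(N_3)$. Thus
$$I=\sum_Zv(Z|_{N_3})\,v(Z|_{N_4})\,\overline{v(Z|_{N_1})}\,\overline{v(Z|_{N_2})}.$$

Suppose first that $N_3$ meets both $N_1$ and $N_2$ trivially. Taking perpendicular spaces, we
see that the four subspaces $N_i$ are pairwise complementary. So Lemma \ref{lemma:four} applies,
and $\En(v)\ge q^{-40}$. Write each element of $E$ as $((h_1,h_2),(-\xi_1/\nu_1,-\xi_2/\nu_2))$,
let $x_i=(h_i,\xi_i)\in V$, and let $b$ be the bilinear map whose four coordinates are
$[x_i,x_j']$ for $i,j\in\{1,2\}$. Every $b$-null subspace lies in some $P^\sharp$. The result
now follows from Lemmas \ref{lemma:flat} and \ref{lemma:DWflat} and Theorem
\ref{thm:criterion}.

Otherwise, since $I\ne1$, we may interchange $N_1$ and $N_2$ if necessary so that
$N_1\cap N_3=\langle w\rangle$ has dimension $1$. Then
$N_2\cap N_4=(N_1+N_3)^\perp=\langle w'\rangle$ also has dimension $1$. The vectors $w$ and $w'$
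are nonsingular and perpendicular, so $R=\langle w,w'\rangle^\perp$ is non-degenerate. There are
vectors $a_i\in R$ such that
$$N_1=\langle w,a_1\rangle,\quad N_3=\langle w,a_3\rangle,\quad
N_2=\langle w',a_2\rangle,\quad N_4=\langle w',a_4\rangle.$$
By Witt's theorem, we may choose them so that $a_1,a_3$ have equal norms and $a_2,a_4$ have equal
norms. Note that $a_1\perp a_2$, that $a_3\perp a_4$, and that
$\langle a_1\rangle\ne\langle a_3\rangle$. Let $\rho$ and $\rho'$ be the matrices
\eqref{eq:rho} for the orthogonal bases $w,a_1$ and $w',a_2$ respectively. Summing over $Zw$ and
$Zw'$ gives
\begin{equation}\label{eq:reduced}
I=\sum_{Z\in\Hom(R,F^d)}\rho(Za_3,Za_1)\,\rho'(Za_4,Za_2).
\end{equation}

If $\langle a_3\rangle=\langle a_2\rangle$, then $\langle a_4\rangle=\langle a_1\rangle$, and we
may choose $a_2=a_3$ and $a_4=a_1$. But then $I=\tr(\rho\rho')\ge0$, a contradiction. So the four
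subspaces $\langle a_i\rangle$ are distinct, and any two of the $a_i$ form a basis of $R$.

Write $\rho=\sum_i\alpha_iu_iu_i^*$ and $\rho'=\sum_j\alpha_j'u_j'u_j'^*$ in terms of orthonormal
eigenvectors. The part of $\rho$ with $\alpha_i<q^{-12}$ has Hilbert--Schmidt norm at most
$q^{-6}$, and $\rho'$ has Hilbert--Schmidt norm at most $1$. So by the Cauchy--Schwarz
inequality, this part contributes at most $q^{-6}$ in modulus to \eqref{eq:reduced}. The rest
therefore contributes at least $q^{-5}-q^{-6}\ge q^{-6}$. Since
$\sum_{i,j}\alpha_i\alpha_j'=1$, there are $i$ and $j$ with $\alpha_i\ge q^{-12}$ and
$$\Big|\sum_Zu_i(Za_3)\,\overline{u_i(Za_1)}\,u_j'(Za_4)\,\overline{u_j'(Za_2)}\Big|\ge q^{-6}.$$
By Lemma \ref{lemma:four}, $\En(u_i)\ge q^{-48}$. By Lemma \ref{lemma:eigenflat}, $u_i$ is
$q^{18}$-flat on every totally isotropic subspace of $F^d\times F^d$. Theorem
\ref{thm:criterion}, applied to $u_i$ with $b$ equal to the form \eqref{eq:form}, completes the
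proof.
\end{proof}

\section{Sets of type $(m,n)$}\label{section:TS}

Let $\mathcal{K}$ be a nontrivial set of type $(m,n)$ in $\PG(r,q)$, where $r\ge3$. By Tallini
Scafati's theorem, we may assume that $q=\theta^2$ for an odd integer $\theta\ge3$ and that
\eqref{eq:TS} holds. Let $X=F^{r+1}$. We define $f:X\to\{1,-1\}$ by setting $f(z)=1$ if and only
if $z=0$ or $\langle z\rangle\in\mathcal{K}$. Regarded as a function on points, $f$ has sum $0$
or $2\theta$ on each line. Let $\mu$ be the mean of $f$ on $X$, and let $\phi=f-\mu$.

\subsection{The vector of a set of type $(m,n)$ is flat}

\begin{lemma}\label{lemma:cosets}
We have $|\mu|\le\frac12$. The sum of $\phi$ over any coset of a subspace $U\le X$ has modulus at
most $4\theta|U|^{1/2}$.
\end{lemma}

\begin{proof}
Suppose that $\dim U=k\ge1$, let $t=(q^{k-1}-1)/(q-1)$, and let $\sigma$ be the sum of $f$ over
the $qt+1$ points of $U$. The sums $s_\ell$ of $f$ on the lines $\ell$ of $U$ satisfy
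$$\sum_\ell s_\ell=t\sigma,\qquad\sum_\ell s_\ell^2=(t-1)(qt+1)+\sigma^2.$$
As $s_\ell^2=2\theta s_\ell$, this gives a quadratic equation for $\sigma$, whose solutions are
$\sigma=\theta t\pm\theta^{k-1}$.

Let $\delta_0$ be the characteristic function of the zero vector, and let
$g=f-\theta^{-1}+(\theta-1)\delta_0$. The formula for $\sigma$ says that
$$\sum_{z\in U}g(z)=\pm\frac{q-1}{\theta}\,|U|^{1/2},$$
and this also holds for $U=0$. If $z\notin U$, then $g$ has the same sum on each of the $q-1$
cosets of $U$ in $U+\langle z\rangle$ other than $U$. That sum therefore has modulus at most
$(1+\theta^{-1})|U|^{1/2}$. So on every coset of $U$, the sum of $g$ has modulus at most
$\theta|U|^{1/2}$.

Now $\phi=g+\kappa-(\theta-1)\delta_0$, where $\kappa=\theta^{-1}-\mu$. Summing over $X$ shows
that $|\kappa|\le2\theta|X|^{-1/2}$. Hence $|\mu|\le\frac13+\frac2{27}\le\frac12$, and the sum of
$\phi$ on a coset of $U$ has modulus at most
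$\theta|U|^{1/2}+2\theta|U||X|^{-1/2}+\theta\le4\theta|U|^{1/2}$.
\end{proof}

In particular, $\frac34|X|\le\|\phi\|^2\le|X|$. Let $v=\phi/\|\phi\|$, and let $b$ be the bilinear
form $b((h,\xi),(h',\xi'))=\xi\cdot h'$ on $E$. Its null subspaces are totally isotropic.

\begin{lemma}\label{lemma:TSflat}
The vector $v$ is $q^5$-flat on every $b$-null subspace of $E$.
\end{lemma}

\begin{proof}
Every $b$-null subspace lies in one of the form $Y=U\times\Xi$, where $\Xi\cdot U=0$. So by Lemma
\ref{lemma:flat} it suffices to consider such a subspace $Y$. Each of its eigenspaces has an
orthonormal basis of $|X|/|Y|$ functions, each of which is supported on a single coset of $U$ and
is $|U|^{-1/2}$ times an additive character there. That character is constant on the cosets of a
subspace of $U$ of codimension at most $1$. By Lemma \ref{lemma:cosets}, the inner product of
$\phi$ with such a basis function has modulus at most $4q\theta$. So each weight of $v$ is at most
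$$\frac{|X|}{|Y|}\cdot\frac{16q^3}{\frac34|X|}\le\frac{q^5}{|Y|}.\qedhere$$
\end{proof}

\subsection{The vector has large energy}

\begin{lemma}\label{lemma:TSenergy}
If $r\ge9$, then $\En(v)\ge q^{-96}$.
\end{lemma}

\begin{proof}
Let $\lambda_0,\dots,\lambda_q:X^2\to X$ be the maps $(x,y)\mapsto y$ and $(x,y)\mapsto x+ty$ for
$t\in F$. Any two of them form a bijection of $X^2$. For $\varepsilon\in\{1,-1\}^{q+1}$, put
$$G(\varepsilon)=s^2(s-2\theta)^2,\quad\text{where }s=\varepsilon_0+\dots+\varepsilon_q.$$
Then $G$ takes integer values between $0$ and $q^6$, and it has a multilinear expansion
$$G(\varepsilon)=\sum_{|J|\le4}\beta_J\prod_{i\in J}(\varepsilon_i-\mu).$$

To estimate the coefficients, let the $\varepsilon_i$ be independent random signs with mean $\mu$.
The products in the expansion are then orthogonal, so
$|\beta_J|\le q^6(1-\mu^2)^{-|J|/2}\le2q^6$, and $\beta_\varnothing$ is the expectation of $G$.
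Changing $\varepsilon_0$ alters $s$ by $2$, so whatever the other signs are, $G\ge1$ for at least
one value of $\varepsilon_0$. Each value has probability at least $\frac14$, and hence
$\beta_\varnothing\ge\frac14$.

Now instead let $\varepsilon_i=f(\lambda_i(x,y))$, where $(x,y)$ is uniformly distributed on $X^2$.
If $x$ and $y$ are linearly independent, then $s$ is the sum of $f$ on a line, and $G=0$. They are
dependent with probability at most $(q+1)/|X|$. So the expectation of $G$ is now at most
$q^8/|X|<\frac18$.

The terms of the expansion with $|J|=1$ or $2$ have expectation $0$, and at most $q^4$ terms have
$|J|=3$ or $4$. So for some $J$ of size $3$ or $4$,
$$\frac1{|X|^2}\Big|\sum_{x,y}\prod_{i\in J}\phi(\lambda_i(x,y))\Big|
\ge\frac1{16q^{10}}\ge q^{-12}.$$
We apply Lemma \ref{lemma:four}. If $|J|=3$, we use any further $\lambda_i$ as the fourth map and a
constant unit vector as the fourth vector. Since $\|\phi\|^2\le|X|$, we obtain
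$\En(v)^{1/8}\ge q^{-12}$.
\end{proof}

Theorem \ref{thm:TS} now follows from Lemmas \ref{lemma:TSflat} and \ref{lemma:TSenergy} and
Theorem \ref{thm:criterion}.

\section{Appendix: A proof that a hemisystem yields a set of type $(m,n)$}

The following observation links our two problems. It is not used in the proofs above.

\begin{theorem}
If $\DHerm(2d-1,q^2)$ has a hemisystem, then $\PG(d-1,q^2)$ contains a set that meets every line in
$\frac12(q^2+1)$ or $\frac12(q^2+1)+q$ points.
\end{theorem}

\begin{proof}
Let $f$ be the hemisystem, written as a function with values $\pm1$. Choose disjoint generators $A$
and $B$ with $f(B)=-1$. For each subspace $U$ of $A$, let $L_U$ be the generator
$U+(U^\perp\cap B)$.

Suppose that $\dim U=2$. The generators on $U^\perp\cap B$ are the points of a generalised
quadrangle of order $(q,q^2)$, and $f$ restricts to a hemisystem of its points. In this quadrangle
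$B$ and $L_U$ are noncollinear, and the points collinear with both are the $q^2+1$ generators $L_P$,
where $P$ is a point of $U$. By the lemma in the Appendix of \cite{BGR}, these points together with
$q$ copies of each of $B$ and $L_U$ form a weighted tight set, which is therefore orthogonal to $f$.
Hence
$$\sum_{P\le U}f(L_P)=-q\big(f(B)+f(L_U)\big)\in\{0,2q\}.$$
So the points $P$ of $A$ with $f(L_P)=1$ form the required set.
\end{proof}

\end{document}
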